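\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\tri}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title[The zeta function of Siegel modular varieties]{On the zeta function of Siegel modular varieties and the lattice $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A_g$ be the moduli stack of principally polarized abelian varieties of dimension $g$.
For $g\ge 15$ we show that the first non-polynomial term of $\#\A_g(\F_p)$ is given by
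the trace of Kneser's $p$-neighbour operator on the harmonic invariants of degree $2g-6$ of the lattice $E_8$.
The point count is a polynomial if and only if $g\le 6$.
The Hasse-Weil zeta function of $\A_g$ continues meromorphically to the whole plane for $g\le 11$,
and to a distance $4g-22$ beyond its abscissa of convergence for $g\ge 22$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{}
Murakawa~\cite{Mu} and Schmidt~\cite{Sch} factored the spinor $L$-functions of the
Duke-Imamoglu-Ibukiyama-Ikeda lifts~\cite{Ik} into symmetric power $L$-functions.
Hayashida~\cite{Ha} found the corresponding factorization for the Miyawaki-Ikeda lifts~\cite{Ik2}
of two elliptic modular forms.
One reason to want such formulas is that factors of spinor $L$-functions make up
the Hasse-Weil zeta function $\zeta(s,\A_g)$.
Ta\"ibi~\cite{Ta2}, following Kottwitz and Morel, has made this precise in level one.
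He computed $\#\A_g(\F_q)$ for $g\le 7$. It is a polynomial in $q$ for $g\le 6$,
and it involves Ramanujan's $\tau$-function for $g=7$.

The largest terms of $\#\A_g(\F_q)$ come from lifts, because lifts violate the Ramanujan conjecture.
Here we use this to study $\#\A_g(\F_q)$ and $\zeta(s,\A_g)$ for arbitrary $g$,
where no list of the relevant automorphic forms is available.

We do not prove the continuation of $\zeta(s,\A_g)$ to the whole plane for all $g$,
nor Andrianov's conjecture~\cite{An} on spinor $L$-functions in arbitrary degree.
Our method stops at the $128$-dimensional half-spin $L$-functions of $\mathrm{PGSO}_{16}$.

\subsection{}
Put $N=g(g+1)/2$. Points of $\A_g$ are counted with the weight $1/\#\mathrm{Aut}$.
Let $\Hc_k$ be the space of complex harmonic polynomials of degree $k$ on $E_8\otimes\R$
which are invariant under the automorphisms of $E_8$ of determinant one.
A $p$-neighbour of $E_8$ is an even unimodular lattice $L\subset E_8\otimes\Q$ with $[E_8:E_8\cap L]=p$.
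It can be written as $L=\gamma_L E_8$ with $\gamma_L\in \mathrm{SO}(E_8\otimes\Q)$.
Kneser's operator on $\Hc_k$ is
\[
 K_p\phi:=\sum_{L}\phi\circ\gamma_L^{-1}.
\]

\begin{theorem}\label{thm:main}
Let $g\ge 15$. There is a polynomial $P_g\in\Z[x]$ such that, as $p$ runs over the primes,
\begin{eqnarray*}
 \#\A_g(\F_p)&=&P_g(p)+p^{2g-6}\prod_{i=1}^{g-4}(p^i+1)\cdot\tr(K_p\,|\,\Hc_{2g-6})\\
 &&+\ O_g\big(p^{N-(5g-13)/2}\big).
\end{eqnarray*}
Moreover $\tr(K_p\,|\,\Hc_{2g-6})$ is the sum of a polynomial in $p$ and of $p^3t_p$,
where $t_p$ is bounded and has mean $0$ and mean square at least $1$ for the Dirichlet density.
\end{theorem}

Thus the second term oscillates with amplitude $p^{N-2g+3}$,
and the error term is smaller by the factor $p^{(g-7)/2}$.

\begin{theorem}\label{thm:poly}
If $g\ge 7$, then no polynomial in $p$ agrees with $\#\A_g(\F_p)$ on a set of primes of density one.
Hence, by~\cite{Ta2}, $\A_g$ has polynomial point count if and only if $g\le 6$.
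\end{theorem}

For a dominant weight $\lambda=(\lambda_1\ge\dots\ge\lambda_g\ge0)$ let $V_\lambda$ be the usual local system of weight
$|\lambda|$ on $\A_g$, and let $L(s,\A_g,V_\lambda)$ be its Hasse-Weil $L$-function.
For $\lambda=0$ this is $\zeta(s,\A_g)$, whose abscissa of convergence is $N+1$.

\begin{theorem}\label{thm:zeta}
{\rm (1)} If $g+\lambda_1\le 11$, then $L(s,\A_g,V_\lambda)$ continues meromorphically to $\C$.

{\rm (2)} Let $g\ge 8$ and $\delta_g:=\max\{g^2/4,\ (g-7)(g-8)/2+16\}$. For every $\lambda$, the function
$L(s,\A_g,V_\lambda)$ continues meromorphically to
\[
 \mathrm{Re}(s)>1+(N+|\lambda|+\delta_g)/2 .
\]
In particular, for $g\ge 22$ the function $\zeta(s,\A_g)$ continues to $\mathrm{Re}(s)>N-4g+23$.
\end{theorem}

All three theorems rest on~\cite{Ta2}.
The other close work is that of Canning, Petersen and Ta\"ibi~\cite{CPT},
who determine when the cohomology of $\A_g$ and of its Kuga varieties is of Tate type.
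Theorem~\ref{thm:poly} concerns the Euler characteristic, in which cancellation has to be excluded.
It is the analogue of the theorem of~\cite{CLPW} on $\mathcal M_g$.
For $g\ne8$ it could also be deduced from the existence of holomorphic differential forms,
whose relation with theta series goes back to Freitag and Weissauer~\cite{We}.
The use of triality for $E_8$ is taken from Chenevier and Lannes~\cite{CL} (see also~\cite{CG}),
and the use of the group $E_7$ from Langlands~\cite{La}.
We rely on Arthur's classification~\cite{Ar}. For its present status see~\cite{HD}.

\vspace{3mm}

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:coh} describes the cohomology of $\A_g$.
In Section~\ref{sec:proof} we find the lifts which give the largest terms, prove the theorems, and give examples.

\section{Notation}\label{sec:notation}

\subsection{Symbols}
We write $\tri{m}:=m(m+1)/2$, so that $N=\tri{g}$.
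We fix a prime $\ell$ and an isomorphism $\overline\Q_\ell\cong\C$, and $\Frob_p$ is the geometric Frobenius.
We always take $p\neq\ell$. This is harmless, since an Euler factor at $\ell$ is a rational function of $\ell^{-s}$.
A Galois representation is called \textit{Tate} if its irreducible constituents are powers of the cyclotomic character.

Let $IH^i(m,\mu)$ be the intersection cohomology of the Satake compactification of $\A_m$ over $\overline\Q$
with coefficients in $V_\mu$. It is pure of weight $i+|\mu|$, and it vanishes if $|\mu|$ is odd.
We say that its constituents have \textit{height} $i-\tri{m}$.
In the Grothendieck group of Galois representations we put
\[
 e_{IH}(m,\mu):=\sum_i(-1)^i[IH^i(m,\mu)],\qquad
 e_c(m,\mu):=\sum_i(-1)^i[H^i_c(\A_{m,\overline\Q},V_\mu)].
\]
Then $\#\A_g(\F_p)=\tr(\Frob_p\,|\,e_c(g,0))$, and $L(s,\A_g,V_\lambda)$ is the $L$-function of $e_c(g,\lambda)$.

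\subsection{Arthur parameters}\label{ss:param}
We follow~\cite[Chapter 8]{CL}.
A \textit{block} is a symbol $\pi[d]$, where $\pi$ is a self-dual cuspidal representation of $\mathrm{PGL}_n$ over $\Q$
of level one, symplectic if $d$ is even and orthogonal if $d$ is odd.
If $n=1$ we write $[d]$.
The eigenvalues of $\pi[d]$ are the numbers $x+j$, where $x$ runs over the eigenvalues of the infinitesimal character
of $\pi$ and $j=\frac{d-1}2,\frac{d-3}2,\dots,\frac{1-d}2$.
The positive eigenvalues are the \textit{weights} of the block, and their number is its \textit{rank}.

The weights of a pair $(m,\mu)$ are $w_j:=\mu_j+m+1-j$ for $1\le j\le m$.
A \textit{parameter} for $(m,\mu)$ is a formal sum
\[
 \psi=\psi_0\boxplus\psi_1\boxplus\dots\boxplus\psi_r,\qquad \psi_i=\pi_i[d_i],
\]
whose eigenvalues are $0,\pm w_1,\dots,\pm w_m$.
Exactly one block has odd dimension, and we call it $\psi_0$.
The other blocks have even rank. All the $\pi_i$ satisfy the Ramanujan conjecture (see~\cite[Section 8.2]{CL} for both facts).
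We put $a(\psi):=a$ if $\psi_0=[2a+1]$, and $a(\psi):=0$ if $\pi_0$ is not trivial.

For $i\ge1$ let $\nu_i$ be the number of even $j$ such that $w_j$ is a weight of $\psi_i$, and define the sign
\begin{equation}\label{eq:sign}
 u_i:=(-1)^{\nu_i}\prod_{j\ne i}\varepsilon(\tfrac12,\pi_i\times\pi_j)^{\min(d_i,d_j)} .
\end{equation}
The root number here is $1$ when $d_i\equiv d_j \pmod 2$.
If $d_i$ is even, then $\nu_i$ is half the rank of $\psi_i$.

We denote by $\Delta_w$ and $\Delta_{w,v}$ the cuspidal representations of $\mathrm{PGL}_2$ and $\mathrm{PGL}_4$ of level one
with eigenvalues $\pm w/2$ and $\pm w/2,\pm v/2$, when they are unique.
By~\cite[Theorem F]{CL}, if the weights of a block $\pi[d]$ are at most $11$, then $\pi$ is one of
\begin{equation}\label{eq:list}
\begin{array}{c}
 1,\ \Delta_{11},\ \Delta_{15},\ \Delta_{17},\ \Delta_{19},\ \Delta_{21},\ \Sym^2\Delta_{11},\\
 \Delta_{19,7},\ \Delta_{21,5},\ \Delta_{21,9},\ \Delta_{21,13}.
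\end{array}
\end{equation}

\section{The cohomology of Siegel modular varieties}\label{sec:coh}

The next theorem collects the results of Ta\"ibi that we need.
For the signs see also his appendix to~\cite{HT}.

\begin{theorem}[\cite{Ta2}]\label{thm:T}
{\rm (1)} Each block $\psi_i$ of a parameter, of rank $s$, is the standard parameter of a discrete automorphic representation
of level one of the split group $\mathrm{PGSp}_{2s}$ $(i=0)$ or $\mathrm{PGSO}_{2s}$ $(i\ge1)$.
Let $c_p(\psi_i)$ be its Satake parameter, which lies in a spin group.
For $i\ge 1$ let $\spin^{+}$ be the half-spin representation in which half the sum of the weights is an eigenvalue of
the infinitesimal character, and let $\spin^-$ be the other one.

{\rm (2)} The block $[2a+1]$ belongs to the trivial representation.
If $d$ is even, then $c_p(\pi[d])$ is the image of $(c_p(\pi),\mathrm{diag}(p^{1/2},p^{-1/2}))$ under the homomorphism
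$\mathrm{Sp}_n\times \mathrm{SL}_2\to\mathrm{Spin}_{nd}$ which lifts the tensor product with the $d$-dimensional representation.

{\rm (3)} A discrete automorphic representation of $\mathrm{PGSp}_{2m}$ of level one with parameter $\psi$ has as
Satake parameter the image of $(c_p(\psi_i))_i$ in $\mathrm{Spin}_{2m+1}(\C)$.

{\rm (4)} Let $|\mu|$ be even. The semisimplification of $\bigoplus_i IH^i(m,\mu)$ is $\bigoplus_\psi\sigma_\psi$,
where $\psi$ runs over the parameters for $(m,\mu)$, and the eigenvalues of $\Frob_p$ on $\sigma_\psi$ are those of
\[
 p^{(\tri{m}+|\mu|)/2}\,\spin(c_p(\psi_0))\otimes\bigotimes_{i=1}^r\spin^{u_i}(c_p(\psi_i)).
\]
\end{theorem}

We shall write $\spin^{\pm}(\psi_i)$ for $\spin^{\pm}(c_p(\psi_i))$, and identify $\pi$ and $[d]$ with their Satake parameters.
If $\pi$ is on $\mathrm{PGL}_2$, then (2) gives
\begin{equation}\label{eq:ikeda}
 \spin^{\pm}(\pi[2e])=\bigoplus_{\substack{0\le j\le e\\ (-1)^{e-j}=\pm1}}\Sym^j\pi\otimes\wedge_0^{e-j}[2e],
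\end{equation}
where $\wedge_0$ is the primitive part of the exterior power.
This is the formula of~\cite{Mu,Sch}. Together with (3) it also gives the formula of~\cite{Ha}.
The eigenvalues in the $j$-th summand have absolute value at most $p^{(e^2-j^2)/2}$, and this value is attained.
If $\pi$ is on $\mathrm{PGL}_4$, then
\begin{equation}\label{eq:ibu}
 \spin^+(\pi[2])=\wedge^2_0\pi\oplus[3],\qquad \spin^-(\pi[2])=\pi\otimes[2].
\end{equation}

An explicit expression for $e_c$ in terms of $e_{IH}$ is given in~\cite{Ta2}. We need only its shape.

\begin{lemma}\label{lem:boundary}
The difference $e_c(g,\lambda)-e_{IH}(g,\lambda)$ is an integral linear combination of Tate twists
$e_{IH}(m,\mu)(-t)$, where $m<g$, the weights of $(m,\mu)$ are among those of $(g,\lambda)$, and
\[
 \tri{m}+|\mu|+2t\le N+|\lambda|-1 .
\]
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of the open stratum into the Satake compactification.
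By Pink~\cite{Pi} and Morel~\cite{Mo}, the class of the restriction of the intersection complex of $V_\lambda$ to the stratum $\A_m$
is a combination of sheaves $V_\mu(-t)$. Here $V_\mu$ occurs in the cohomology, with coefficients in $V_\lambda$, of the Lie algebra of
the unipotent radical of a parabolic subgroup.
By Kostant's theorem the weights of $(m,\mu)$ are among those of $(g,\lambda)$.
By induction on $g$, the class of $j_!V_\lambda$ is therefore that of the intersection complex of $V_\lambda$
plus a combination of intersection complexes of such sheaves $V_\mu(-t)$.

The complex $j_!V_\lambda[N]$ lies in perverse degrees $\le0$ and has weights $\le N+|\lambda|$.
So its $i$-th perverse cohomology sheaf has weights $\le N+|\lambda|+i$ \cite[5.4.1]{BBD}.
The $0$-th one has no quotient supported on the boundary, so its graded piece of weight $N+|\lambda|$
is the intermediate extension.
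Hence every simple constituent supported on the boundary has weight at most $N+|\lambda|-1$.
The perverse sheaf attached to $V_\mu(-t)$ has weight $\tri{m}+|\mu|+2t$. Taking cohomology proves the lemma.
\end{proof}

We call the parameters for $(g,\lambda)$ \textit{interior}, and those for the pairs $(m,\mu)$ of Lemma~\ref{lem:boundary}
\textit{boundary} parameters. A constituent of $\sigma_\psi$ of height $h$ enters $e_c(g,\lambda)$ with weight
\begin{equation}\label{eq:weight}
\begin{cases}
 N+|\lambda|+h & \mbox{if $\psi$ is interior},\\
 \mbox{at most }N+|\lambda|+h-1 & \mbox{if $\psi$ is a boundary parameter}.
\end{cases}
\end{equation}
By purity, interior constituents of equal weight have the same sign, and so they cannot cancel each other.

\section{The zeta function of Siegel modular varieties}\label{sec:proof}

In Section~\ref{ss:height} we bound the heights, and in Section~\ref{ss:triality} we relate the blocks of rank four to $E_8$.
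The theorems are proved in Sections~\ref{ss:main}--\ref{ss:zeta}.

\subsection{Parameters of large height}\label{ss:height}

\begin{lemma}\label{lem:height}
Let $\psi$ be a parameter for $(m,\mu)$ and let $a=a(\psi)$. Every constituent of $\sigma_\psi$ has height at most
\[
 H(m,a):=\tri{a}+(m-a)^2/4 .
\]
A constituent whose height equals $H(m,a)$ is Tate.
\end{lemma}

\begin{proof}
If the standard parameter has eigenvalues $1,x_1^{\pm1},\dots,x_m^{\pm1}$, then the eigenvalues in the spin representation
have absolute values $\prod|x_i|^{\pm1/2}$.
By the Ramanujan conjecture, a block $\pi[d]$ with $\pi$ on $\mathrm{PGL}_n$ therefore adds at most
$\frac n2\lfloor d^2/4\rfloor$ to the height.

For $[2a+1]$ this number is $\tri{a}$.
For a block $\psi_i$ with $i\ge1$, of rank $s=nd/2$, it is at most $s^2/(2n)\le s^2/4$, and $s^2/4$ is reached only if $n=2$.
If $n\ge3$ and $d$ are odd, the rank is $s=(nd-1)/2$ and the number is less than $s^2/4$.
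This is clear for $d=1$, and for $d\ge3$ it follows from $nd-1>n(d-1)$ and $nd-1\ge2(d+1)$.
The ranks of the blocks other than $[2a+1]$ add up to $m-a$, and the bound follows.

Equality forces $\psi=[2a+1]$, or $\psi=[2a+1]\boxplus\pi[2e]$ with $n=2$.
In the second case it is reached only in the summand $j=0$ of~(\ref{eq:ikeda}). In both cases the constituent is Tate.
\end{proof}

The function $H(m,a)$ is convex in $a$ and increasing in $m\ge a$.

\begin{lemma}\label{lem:tate}
Let $a(\psi)\ge1$. Assume that each $\psi_i$ with $i\ge1$ has rank two, and that its two weights differ by less than $11$.
Then $\sigma_\psi$ is Tate.
\end{lemma}

\begin{proof}
We have $\mathrm{PGSO}_4\cong\mathrm{PGL}_2\times\mathrm{PGL}_2$. So a block $\pi[1]$ of rank two with weights $w>w'$ comes from
elliptic cusp forms of weights $w+w'+1$ and $w-w'+1$, and this requires $w-w'\ge11$.
Hence $\psi_i=\pi_i[2]$ with $\pi_i$ on $\mathrm{PGL}_2$.
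Since $d_0\ge3$, all exponents in~(\ref{eq:sign}) are $2$, and $u_i=-1$.
By~(\ref{eq:ikeda}) we have $\spin^-(\pi_i[2])=[2]$.
\end{proof}

Let $\Psi_g$ be the set of blocks of dimension $8$ with weights $g,g-1,g-2,g-3$.

\begin{lemma}\label{lem:top}
Let $g\ge5$ and $\lambda=0$, and let $\psi$ be an interior or boundary parameter with $a(\psi)\ge g-4$.
Then either $\sigma_\psi$ is Tate, or $\psi=[2g-7]\boxplus\psi'$ with $\psi'\in\Psi_g$.
Each parameter of the latter form is interior, and its contribution to $\#\A_g(\F_p)$ is
\begin{equation}\label{eq:contr}
 p^{2g-3}\prod_{i=1}^{g-4}(p^i+1)\cdot\tr\spin^+(\psi').
\end{equation}
\end{lemma}

\begin{proof}
The weights of the blocks $\psi_i$ with $i\ge1$ lie in $\{g-3,\dots,g\}$, and their ranks are even.
If no block has rank four, Lemma~\ref{lem:tate} applies.
Otherwise $\psi=[2g-7]\boxplus\pi[d]$ with $d\in\{1,2,4\}$, and $\nu_1=2$.
For $d=1$ the root number in~(\ref{eq:sign}) is $1$. For $d=2$ it has the exponent $2$.
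For $d=4$ the representation $\pi$ comes from a cusp form of weight $2g-2$, so $g\ge7$ and the exponent is $4$.
Thus $u_1=1$.

The trace of $\spin([2g-7])$ is $\prod_{i=1}^{g-4}(p^{i/2}+p^{-i/2})$, and $N-\tri{g-4}=4g-6$.
By~(\ref{eq:ikeda}) and~(\ref{eq:ibu}), the absolute values of the eigenvalues of $\spin^+(\psi')$ are integral powers of $p$.
So $\sigma_\psi$ lies in even degrees, and Theorem~\ref{thm:T} gives~(\ref{eq:contr}).
\end{proof}

\subsection{Triality}\label{ss:triality}
The three $8$-dimensional representations of $\mathrm{Spin}_8$ are permuted by triality.
Let $\psi'$ be a block of dimension $8$. Twist the representation of Theorem~\ref{thm:T}~(1) by a triality automorphism of the split group
$\mathrm{PGSO}_8$, pull it back to $\mathrm{SO}_8$, and apply~\cite{Ar}.
This shows that $\spin^{\pm}(\psi')$ are the Satake parameters of isobaric automorphic representations $B^{\pm}(\psi')$ of $\mathrm{GL}_8$,
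with the corresponding infinitesimal characters.

\begin{lemma}\label{lem:triality}
For $g\ge9$ we have
\[
 \tr(K_p\,|\,\Hc_{2g-6})=p^3\sum_{\psi'\in\Psi_g}\tr\spin^+(\psi').
\]
\end{lemma}

\begin{proof}
Let $G=\mathrm{PGSO}(E_8)$. The space $\Hc_{2g-6}$ is the space of automorphic forms of level one for $G$
with highest weight $(2g-6,0,0,0)$.
The eigenvalue of $K_p$ on an eigenform is $p^3$ times the trace of its Satake parameter in the standard representation
\cite[Section 6.2]{CL}.
Let $M$ be the space of forms of level one for $G$ with highest weight $(g-3,g-3,g-3,g-3)$.
The infinitesimal character of $M$ has the eigenvalues
\begin{equation}\label{eq:inf}
\begin{array}{ll}
 \pm g,\ \pm(g-1),\ \pm(g-2),\ \pm(g-3) & \mbox{in the standard representation,}\\
 \pm g,\ \pm(g-1),\ \pm(g-2),\ \pm(g-3) & \mbox{in } \spin^-,\\
 \pm(2g-3),\ \pm2,\ \pm1,\ 0,\ 0 & \mbox{in }\spin^+.
\end{array}
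\end{equation}
The triality of $G$ \cite[Section 5.4]{CL} identifies $\Hc_{2g-6}$ with $M$, and it takes the standard representation
for the first space to $\spin^+$ for the second. Hence
\[
 \tr(K_p\,|\,\Hc_{2g-6})=p^3\sum_\phi\tr\spin^+(c_p(\phi)),
\]
where $\phi$ runs over an eigenbasis of $M$.

We apply the multiplicity formula for the definite group $\mathrm{SO}_8$ (\cite[Section 8.5]{CL}, \cite{Ta1}).
A parameter with a single block occurs once in $M$.
As in Lemma~\ref{lem:tate}, the only other candidates are sums $\pi_1[2]\boxplus\pi_2[2]$.
For these, Arthur's character is trivial and the archimedean character is not, so they do not occur.
Thus the standard parameter gives a bijection $\phi\mapsto\psi'$ from the eigenbasis to $\Psi_g$.

It remains to see that $\spin^+(c_p(\phi))=\spin^+(\psi')$.
The theta series of degree $g$ with pluriharmonic coefficient $\phi$ is non-zero and square-integrable, because $g>8$ \cite{We}.
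By the Eichler commutation relations (\cite{Ral} for the Hecke algebra of the symplectic group, \cite{Fr,Yo} for $T(p)$),
it is an eigenform whose Satake parameter is the image of $(c_p([2g-7]),c_p(\phi))$ in $\mathrm{Spin}_{2g+1}(\C)$.
By Theorem~\ref{thm:T}~(3), the same class is the image of $(c_p([2g-7]),c_p(\psi'))$.
Take the traces of all powers of this class in the spin representation.
The traces of the powers of $\spin([2g-7])$ are positive and may be cancelled. We obtain
\[
 \spin^+(c_p(\phi))\oplus\spin^-(c_p(\phi))=\spin^+(\psi')\oplus\spin^-(\psi').
\]
By the triality of $G$ and~\cite{Ta1}, the two summands on the left belong to isobaric representations $A^{\pm}$ of $\mathrm{GL}_8$.
The theorem of Jacquet and Shalika~\cite{JS} gives
\[
 A^+\boxplus A^-=B^+(\psi')\boxplus B^-(\psi').
\]
The last two lines of~(\ref{eq:inf}) have no number in common.
So the infinitesimal character of a cuspidal constituent determines the sign to which it belongs, and $A^+=B^+(\psi')$.
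\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:main}
Let $g\ge15$ and $\lambda=0$.
By Lemma~\ref{lem:top} and Lemma~\ref{lem:triality}, the parameters with $a(\psi)\ge g-4$ give the first two terms of the formula.

Let $\psi$ be a boundary parameter with $a(\psi)\le g-5$. By Lemma~\ref{lem:height} and convexity, its heights are at most
\begin{equation}\label{eq:bd}
 \max\{H(g-1,0),H(g-1,g-5)\}=\max\{(g-1)^2/4,\ \tri{g-5}+4\}.
\end{equation}
Let $\psi$ be interior with $a(\psi)\le g-5$. The blocks $\psi_i$ with $i\ge1$ have even rank, so $a(\psi)\le g-6$.
Hence its heights are at most $\max\{g^2/4,\ \tri{g-6}+9\}$.

For $g\ge15$ both $g^2/4$ and $\tri{g-6}+9$ are at most $\tri{g-5}+3$.
By~(\ref{eq:weight}), all these parameters contribute in weights at most
\[
 N+\tri{g-5}+3=2N-(5g-13).
\]
This gives the error term.

For $\psi'=\pi[d]\in\Psi_g$, the representation $B^+(\psi')$ is $\Sym^2\pi\boxplus[5]$ if $d=4$.
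It is $\wedge_0^2\pi\boxplus[3]$ if $d=2$, and it has unitary Satake parameters if $d=1$.
Let $B$ be the isobaric sum of all the cuspidal constituents of the $B^+(\psi')$ which are not characters,
and let $t_p$ be the trace of its Satake parameter.
The characters contribute a polynomial to $\tr(K_p\,|\,\Hc_{2g-6})$, and $t_p$ is bounded.
The sum $B$ is not empty, because there are cusp forms of weight $2g-2$.
The function $L(s,B)$ is regular and non-zero at $s=1$, while $L(s,B\times B^\vee)$ has a pole there.
These two facts give the assertions on the mean and on the mean square of $t_p$. \qed

\subsection{Proof of Theorem~\ref{thm:poly}}\label{ss:poly}
By the Chebotarev density theorem and the linear independence of characters, it suffices to find
an irreducible representation which is not Tate and has non-zero coefficient in $e_c(g,0)$.

Let $g\ge9$, and let $\pi$ belong to a cusp form of weight $2g-2\ge16$.
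By~(\ref{eq:ikeda}) and Lemma~\ref{lem:top}, the interior parameter $[2g-7]\boxplus\pi[4]$ has a constituent of height $\tri{g-4}$ which is a twist
of the symmetric square of the Galois representation of $\pi$. It is irreducible of dimension three.
By~(\ref{eq:weight}) it can cancel only against a non-Tate constituent of height at least $\tri{g-4}+1$ of a boundary parameter.
By Lemma~\ref{lem:top} such a parameter has $a(\psi)\le g-5$.
By Lemma~\ref{lem:height} the height is then strictly less than~(\ref{eq:bd}).
But (\ref{eq:bd}) is at most $\tri{g-4}+1$ for $g\ge9$. So no cancellation occurs.

Let $g=7$ or $8$. By~(\ref{eq:list}) we have $\psi_0=[2a+1]$, and the other blocks are among
$\Delta_{15}[2]$ and $\Delta_{11}[2e]$ with $e\le g-5$. The weights of $\Delta_{11}[2e]$ are $6-e,\dots,5+e$.
If all the other blocks have rank two, then either $\sigma_\psi$ is Tate by Lemma~\ref{lem:tate},
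or $a=0$ and the heights are at most $2$.
The remaining parameters are $[2a+1]\boxplus\Delta_{11}[2e]$ with $e\in\{2,3\}$ and $a\le5-e$.
The root number of $\Delta_{11}$ is $1$, so $u_1=(-1)^e$, and only even $j$ occur in~(\ref{eq:ikeda}).
The non-Tate constituents are thus twists of $\Sym^2\Delta_{11}$, and their largest height is $e^2-4+\tri{a}$.
For $g=7$ the maximum is $6$, reached only at $(e,a)=(2,3)$.
For $g=8$ it is $8$, reached only at $(e,a)=(3,2)$.
In both cases this parameter is interior, so the constituent of largest height does not cancel. \qed

\subsection{Proof of Theorem~\ref{thm:zeta}}\label{ss:zeta}
By Lemma~\ref{lem:boundary}, the function $L(s,\A_g,V_\lambda)$ is a finite product of shifts of the functions $L(s,\sigma_\psi)^{\pm1}$.
Here we use that the degrees in which a given $\sigma_\psi$ occurs have the same parity.
Indeed, the element $-1$ of Arthur's $\mathrm{SL}_2$ maps into the centre of the spin group of each block,
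and so it acts by a scalar on each factor in Theorem~\ref{thm:T}~(4).

\begin{lemma}\label{lem:six}
Assume that $\pi_0$ is trivial and that the ranks of $\psi_1,\dots,\psi_r$ add up to at most $6$.
Then $L(s,\sigma_\psi)$ continues meromorphically to $\C$.
\end{lemma}

\begin{proof}
The factor $\spin(\psi_0)$ only produces shifts. So it suffices to treat the $L$-function of $\bigotimes_{i\ge1}\spin^{u_i}(\psi_i)$.
The half-spin parameters of a block of rank two belong to automorphic representations of $\mathrm{GL}_2$.
Those of a block of rank four belong to automorphic representations of $\mathrm{GL}_8$, by Section~\ref{ss:triality}.
The tensor product of two representations of $\mathrm{GL}_2$ is automorphic~\cite{Ram}.
So, unless there is a block of rank six, we have a standard or a Rankin-Selberg $L$-function.

Let $\psi_1$ have rank six. The split adjoint group of type $E_7$ has a maximal Levi subgroup whose quotient by its centre is
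$\mathrm{PGSO}_{12}$. Pull back to it the representation of Theorem~\ref{thm:T}~(1).
The Lie algebra of the dual unipotent radical is the sum of a half-spin representation and a line.
After applying an outer automorphism of $\mathrm{PGSO}_{12}$ we may assume that the former is $\spin^{u_1}$.
Let $L(s)$ be its $L$-function.
On vectors which are spherical at all finite places, the global intertwining operator is
\[
 \frac{L(s)\,\zeta(2s)}{L(s+1)\,\zeta(2s+1)}
\]
times the archimedean intertwining operator~\cite{La}.
The global operator is meromorphic for every discrete inducing representation~\cite{MW}.
The archimedean one is meromorphic and not identically zero.
Hence $L(s)/L(s+1)$ is meromorphic on $\C$. Since $L(s)$ converges in a right half-plane, it is meromorphic on $\C$ as well.
\end{proof}

We prove (2). If $a(\psi)\ge g-7$, then $\pi_0$ is trivial, and the ranks of the other blocks are even and add up to at most $7$.
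So Lemma~\ref{lem:six} applies.
If $a(\psi)\le g-8$, then Lemma~\ref{lem:height} bounds the heights by $\max\{H(g,0),H(g,g-8)\}=\delta_g$.
By~(\ref{eq:weight}), the corresponding Euler product converges absolutely for $\mathrm{Re}(s)>1+(N+|\lambda|+\delta_g)/2$.
For $g\ge22$ we have $\delta_g=\tri{g-8}+16=N-8g+44$, which gives the last assertion.

We prove (1). All weights are now at most $11$, so we may use~(\ref{eq:list}).
We show that each $\sigma_\psi$ is, up to twists, a virtual sum of tensor products of two automorphic representations of general linear groups.
The Rankin-Selberg theory then gives the continuation.

A block $\Delta_w[2e]$ contributes factors $\Sym^j\Delta_w$ with $j\le e$, and the block $\Sym^2\Delta_{11}$ contributes $\Delta_{11}$.
All symmetric powers of the $\Delta_w$ are automorphic~\cite{NT}.
So are the products $\Sym^j\Delta_w\otimes\Sym^{j'}\Delta_{w'}$ with $j\le2$ and $j'\le1$ \cite{Ram,KS}; we call these \textit{small}.
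Different blocks of $\psi$ have no weight in common, and $(w\pm1)/2$ are weights of $\Delta_w[2e]$.
Each block built from some $\Delta_{w,v}$ has the weight $10$, so there is at most one such block.

Suppose that there is none. Besides $\Delta_{11}$, at most two of the $\Delta_w$ occur.
If two occur, their blocks are
\[
 \Delta_{15}[2],\ \Delta_{19}[2];\qquad \Delta_{17}[2],\ \Delta_{21}[2];\qquad\mbox{or}\qquad \Delta_{15}[2e],\ \Delta_{21}[2]\quad(e\le2),
\]
and they give small products. In every case we get $\Sym^j\Delta_{11}$ tensored with an automorphic representation.

Suppose that $\Delta_{w,v}[2]$ occurs. By~(\ref{eq:ibu}) and~\cite{Kim} it contributes automorphic factors.
Now $\Delta_{19}$ and $\Delta_{21}$ cannot occur, and at most one of $\Delta_{15}$, $\Delta_{17}$ occurs.
If $w=19$, the weights $3,4,9,10$ are taken. The other blocks with non-trivial $\pi$ are then among
$\Delta_{11}[2]$, $\Delta_{15}[2]$ and $\Sym^2\Delta_{11}$, and they give small products.
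If $w=21$, the weights $10,11$ are taken. Either at most one elliptic form occurs, or the elliptic blocks are
$\Delta_{11}[2]$, $\Delta_{15}[2]$, or they are $\Delta_{11}[2e]$, $\Delta_{17}[2]$ with $e\le2$.
In each case their contribution is automorphic.

The only remaining block is $\Delta_{19,7}[4]$. It leaves the weights $1,6,7$, so it is accompanied only by $[1]$ or $[3]$.
The highest weights of $\mathrm{Sp}_4$ in its half-spin representations have entries at most $2$.
The corresponding representations $R_n$ have dimensions $n=1,4,5,10,14,16$.
Both $R_4$ and $R_5$ are automorphic, and
\[
 R_{10}=R_4^{\otimes2}-R_5-R_1,\quad R_{14}=R_5^{\otimes2}-R_{10}-R_1,\quad R_{16}=R_4\otimes R_5-R_4 .
\]
This completes the proof. \qed

\subsection{Examples}\label{ss:example}
The degrees of the invariants of the Weyl group of $E_8$ give
\[
 \sum_k\dim\Hc_k\cdot x^k=(1+x^{120})\prod_{d\in\{8,12,14,18,20,24,30\}}(1-x^d)^{-1}.
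\]
So the first non-constant harmonic invariant has degree $8=2\cdot7-6$, and there is none of degree $10=2\cdot8-6$.

\vspace{3mm}

\noindent\textbf{Degrees 7 and 8}.
The case analysis in Section~\ref{ss:poly} gives polynomials $P_7$ and $P_8$ with
\begin{eqnarray*}
 \#\A_7(\F_p)&=&P_7(p)+p^{6}\tau(p)^2+O(p^{16}),\\
 \#\A_8(\F_p)&=&P_8(p)+p^{11}\tau(p)^2+O(p^{21}).
\end{eqnarray*}
The first formula is contained in the exact count of~\cite{Ta2}. Its second term belongs to the invariant of degree $8$.
In degree $8$ the space $\Hc_{10}$ is zero, and the second term comes from $[5]\boxplus\Delta_{11}[6]$.

\vspace{3mm}

\noindent\textbf{Degree 11}.
The parameter of the Miyawaki-Ikeda lift of weight $12$ and degree $11$ is $\Sym^2\Delta_{11}\boxplus\Delta_{11}[10]$.
Here $\nu_1=5$ and $\varepsilon(\frac12,\Sym^2\Delta_{11}\times\Delta_{11})=-1$, so $u_1=1$.
By~\cite{Ha} its spinor $L$-function is a product of shifts of $L(s,\Delta_{11}\otimes\Sym^j\Delta_{11})$ with $0\le j\le5$.
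The factors which this parameter contributes to $\zeta(s,\A_{11})$ are those with $j=1,3,5$.

\end{document}
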